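# Minimal presentations of the integral cohomology rings of $BSpin(n)$ and $BSpin^c(n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using a divided square operation on exterior algebras, we present the integral cohomology rings of the classifying spaces of $Spin(n)$ and $Spin^c(n)$, for every $n\ge 7$, by a minimal system of generators and a minimal system of relations. The torsion generators are selected by an explicit ballot condition.

As an application, we show that the least numbers of generators and of relations have the orders of magnitude $2^{n/2}n^{-3/2}$ and $2^{n}n^{-3}$.

**Mathematics Subject Classification:** 55R40, 57R20, 13D02

**Key words and phrases:** spinor groups, classifying spaces, characteristic classes, minimal presentations

## 1. Introduction

Let $G$ be $Spin(n)$ or $Spin^c(n)$. A minimal presentation of the ring $H^*(BG)$ lists, without redundancy, the integral characteristic classes of $G$-bundles and the universal identities among them. In this paper we give such a presentation for all $n\geq 7$.

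The mod 2 cohomology of $BG$ was computed by Quillen [Q] and by Harada and Kono [HK]. All torsion in $H^*(BG)$ has order 2 [Ko, HK]. Thomas [Th] treated the stable integral cohomology. Benson and Wood [BW] described $H^*(BSpin(n))$ by means of Weyl invariants, leaving explicit generators and relations open. Later work on these invariants, such as [KM, Ba], concerns characteristic classes modulo torsion.

The closest result to ours is that of Duan [Du, Theorems D and D']. It presents $H^*(BG)$ as an algebra over the image of $H^*(BSO(n))$. That image is taken as given, and one family of relations is indexed by all mod 2 classes of $BSO(n)$. Thus it does not say which torsion classes are needed as generators, or which relations are needed among them. Theorem B below settles both questions. It also shows that two of the low rank presentations in [Du] are incomplete (Example 2.4).

Several ingredients have earlier sources. Our description of the ring modulo torsion is a variant of those in [BW, Du], written in Joyal's coordinates on Witt vectors [J]. The relations iv) and v) of Theorem B are modelled on those for $BSO(n)$ of Brown [Br] and Feshbach [Fe]. Campbell and Wehlau [CW] proved minimality for a parallel system in modular invariant theory. Pairs of integers whose sum is a power of 2 also govern Totaro's calculation of the torsion index [T]. Ballot conditions are familiar from symplectic standard tableaux [DC], and the logarithm of the height of a ballot word appears in [FRV]. The new ingredients are Theorem A and the analysis of the relations in §5.

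**Remark 1.1.** For $3\le n\le 6$ the group $Spin(n)$ is a product of special unitary and symplectic groups. As in [Du], we assume $n\ge7$. □

## 2. The main results

Cohomology is integral unless stated otherwise, and $\mathbb F=\mathbb Z/2$. Let $\rho$ be reduction mod 2, let $\beta$ be the integral Bockstein, and put $d=\rho\beta=Sq^1$. Write $\mathcal F$ for $H^*(BG)$ modulo torsion. We use the following notation.

- $m=[(n-1)/2]$, and $s$ is the number of binary digits of $m$.
- $\mathcal N$ is the set of integers in $[1,m]$ other than $1,2,4,\dots$, and $\nu=|\mathcal N|=m-s$.
- $k=m-1$ if $G=Spin(n)$ with $n\equiv0,\pm1 \bmod 8$, and $k=m$ otherwise. Thus $k\ge s$.
- $r_0=0$ for $Spin^c(n)$, and $r_0=1$ for $Spin(n)$.
- $x_i=w_{2i}$ and $y_i=w_{2i+1}$ are Stiefel–Whitney classes, and $p_i$ are the Pontryagin classes.
- $e$ denotes the Euler class and its reduction. It is omitted for odd $n$. For even $n$ we have $p_{m+1}=e^2$.
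- $\theta\in H^{2^{k+1}}(BG)$ is the Euler class of an irreducible spin representation, real for $Spin(n)$ and complex for $Spin^c(n)$. The real one is oriented in §3.

A set as a subscript denotes a product, as in $q_K=\prod_{r\in K}q_r$.

Let $N_i$ be the Newton polynomials in the elementary symmetric functions $\sigma_1,\sigma_2,\dots$. For a sequence $z=(z_0,z_1,\dots)$ put $(\Delta z)_j=(z_{j+1}-z_j^2)/2$. Define
$$a_r=\big(\Delta^r(N_1,N_2,N_4,\dots)\big)_0,\qquad \tilde a_r=\big(\Delta^r(\tfrac12N_2,\tfrac12N_4,\dots)\big)_0\Big|_{\sigma_1=0}.$$
These are integral polynomials in the $\sigma_i$ (Lemma 3.1). For instance $a_0=\sigma_1$, $a_1=-\sigma_2$ and $a_2=\sigma_1\sigma_3-\sigma_2^2-\sigma_4$. Set
$$u_r=\tilde a_r(w_2,\dots,w_n),\qquad P_r=a_r(p_1,p_2,\dots).$$
Let $q_0$ be the Chern class of the determinant line bundle for $Spin^c(n)$, and let $q_0=0$ for $Spin(n)$.

**Proposition 2.1.** *There are unique classes $q_r\in H^{2^{r+1}}(BG)$, $r\geq 1$, such that*
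$$\rho q_r=u_r,\qquad q_r^2+2q_{r+1}=P_r\ \text{ in }\mathcal F\qquad(r\ge0).\tag{2.1}$$
*In $\mathcal F$ one has $q_k=h-2\theta$, where $h$ is a combination of the $q_K$, $K\subset[r_0,k)$, with coefficients in $\mathbb Z[p_{r_0+1},\dots,p_m,e]$.*

*Substitute this for $q_k$. The equations with $r<s$ then eliminate $p_1,p_2,p_4,\dots,p_{2^{s-1}}$. If $g^0_s,\dots,g^0_{k-1}$ denote the remaining relations $q_r^2+2q_{r+1}-P_r$, then*
$$\mathcal F=E/(g_s^0,\dots,g^0_{k-1}),\qquad E=\mathbb Z[p_i\ (i\in\mathcal N),\,e,\,q_{r_0},\dots,q_{k-1},\,\theta].$$

To describe the torsion, introduce the polynomial rings
$$A=(E/2)[y_i:i\in\mathcal N],\qquad C=A[x_i:i\in\mathcal N]/(x_i^2+p_i).$$
Give $C$ the $A$-linear derivation $d$ with $dx_i=y_i$. The equations $u_r=q_r$ and $Sq^1u_r=0$ for $r<s$ can be solved for $w_{2^{r+1}}$ and $w_{2^{r+1}+1}$. After this substitution the later $u_r$ lie in $C$, and we put
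$$f_r=u_r+q_r,\qquad v_r=df_r\qquad(s\le r<k).$$

The torsion generators will be Bocksteins of certain square-free monomials in the $x_i$, $i\in\mathcal N$. For a word $W$ in the letters $0,1$, form $D(W)$ as follows. Cut $W$ into consecutive pairs, replace $00$ by $0$ and $11$ by $1$, and delete the mixed pairs and any unpaired last letter. We call $W$ a *ballot word* if no prefix has more ones than zeros. Its *height* is the largest excess of zeros over ones in a prefix.

**Definition 2.2.** Let $b=\prod_{i\in\mathcal N}x_i^{\epsilon_i}$ be square-free. We define a word $W_m(b)$ recursively, with $W_0$ empty. Put $m'=2^s-1-m$, and let $s'$ be its number of binary digits ($s'=0$ if $m'=0$). Let $b'$ be the part of $b$ in the variables $x_i$, $i\le m'$, and set $W^{(s')}=W_{m'}(b')$.

For $r=s',\dots,s-2$, let $\epsilon_{2^r}$ be the first letter of $W^{(r)}$, and let $W^{(r+1)}$ be $D$ of the rest of $W^{(r)}$. If $W^{(r)}$ is empty, then $\epsilon_{2^r}$ is undefined and $W^{(r+1)}$ is empty. Finally put
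$$W_m(b)=D\Big(\prod_{i=m'+1}^{2^{s-1}-1}(\epsilon_i\,\epsilon_{2^s-i})\ \cdot\ W^{(s-1)}\Big).$$
Here the product is concatenation in increasing order of $i$, and pairs with $\epsilon_i$ undefined are left out.

The monomial $b$ is *admissible* if $W_m(b)$ is a ballot word. We then set
$$j(b)=s+[\log_2(1+\text{height of }W_m(b))].$$
Let $\mathcal B$ be the set of admissible monomials, and let $|b|$ be the number of variables in $b$. □

Let $\Lambda=C/A^+C$, the exterior algebra on the $x_i$, $i\in\mathcal N$. Order its monomials lexicographically, with $x_i>x_l$ for $i>l$. Let $X_r\in\Lambda$ be the image of $f_r$, and put $M=\Lambda/(X_s,\dots,X_{k-1})$.

**Theorem A.** *One has $j(b)\le k$ for all $b\in\mathcal B$, and the following hold.*

*i) $\mathcal B$ is the set of monomials that are not leading monomials of elements of $(X_s,\dots,X_{k-1})$. In particular it is a basis of $M$, is closed under taking divisors, and contains every $x_i$, $i\in\mathcal N$.*

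*ii) The elements $X_Kb$, with $b\in\mathcal B$ and $K\subset[s,j(b))$, form a basis of $\Lambda$.*

*iii) As a module over $\Gamma=\mathbb F[X_s,\dots,X_{k-1}]/(X_r^2)$, the algebra $\Lambda$ is presented by the generators $b\in\mathcal B$ and the relations that expand $X_rb$, $j(b)\le r<k$, in this basis.*

By ii) and Nakayama's lemma, the $f_Kb$ with $K\subset[s,j(b))$ form an $A$-basis of $C$. Put $\tau_b=\beta(b)$, and write $\tau_i$ for $\tau_{x_i}$. For $z\in C$ let $\alpha_b\in A$ be the coefficient of $b=f_\emptyset b$ in this basis, and set
$$[z]=\sum_{b\ne1}\alpha_b\tau_b .$$
Here $\alpha_b$ is read as an integral polynomial with coefficients $0,1$, with $\tau_i$ in place of $y_i$. Let $g_r$ be $g_r^0$ plus those terms of $f_r^2\in A$ that involve some $y_i$, read in the same way. Lastly put
$$\eta_{r,b}=f_rb\quad\text{if }r\ge j(b),\qquad\qquad \eta_{r,b}=v_rb\quad\text{if }r<j(b).$$

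**Theorem B.** *For $n\ge7$ the ring $H^*(BG)$ is the quotient of the polynomial ring*
$$\mathcal P=\mathbb Z[\,p_i\ (i\in\mathcal N),\ e,\ q_{r_0},\dots,q_{k-1},\ \theta,\ \tau_b\ (1\ne b\in\mathcal B)\,]$$
*by the ideal $I$ generated by the following elements, where $a,b\in\mathcal B$:*

*i) $2\tau_b$, for $b\ne 1$;*

*ii) $g_r$, for $s\le r<k$;*

*iii) $[\eta_{r,b}]$, for $s\le r<k$, leaving out $(r,b)=(s,1)$ if some product of two distinct variables is not admissible;*

*iv) $[db]=\sum_{x_i\mid b}\tau_i\tau_{b/x_i}$, for $|b|\ge3$;*

*v) $\tau_a\tau_b+[a\,db]$, for $a\le b$ and $|a|,|b|\ge2$.*

*The presentation is minimal. The generators give a basis of $H^+/(2H^++H^+\cdot H^+)$, where $H=H^*(BG)$. The relations give a basis of $I/(2I+\mathcal P^+I)$.*

By the usual argument, after localizing at 2, no homogeneous presentation has fewer generators or fewer relations.

**Theorem C.** *Let $\mu=|\mathcal B|-1$. The least number of generators of $H^*(BG)$ is $\mu+\nu+k-r_0+1$, plus one if $n$ is even. The least number of relations is*
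$$(k-s)(\mu+2)+2\mu-\binom{\nu+1}2+\binom{\mu-\nu+1}2 .$$
*The ratio of $\mu$ to $2^{n/2}n^{-3/2}$ lies between two positive absolute constants.*

**Example 2.3.** For $m\le15$ the word $W^{(s-1)}$ contributes nothing to $W_m$, and no $\epsilon_{2^r}$ is defined. Counting ballot words gives the following values.

| $m$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 14 | 15 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $\mu$ | 1 | 1 | 2 | 5 | 11 | 15 | 23 | 39 | 69 | 139 | 251 | 503 | 1007 |

For $n=13,14$ the torsion generators are the Bocksteins of $w_6$, $w_{10}$, $w_{12}$, $w_6w_{12}$ and $w_{10}w_{12}$. □

**Example 2.4.** For $Spin^c(8)$ we have $\mathcal B=\{1,x_3\}$ and $f_2=q_0x_3+q_2+q_1^2+e$. Hence
$$H^*(BSpin^c(8))=\mathbb Z[q_0,q_1,q_2,p_3,e,\theta,\tau_3]/\big(2\tau_3,\ g_2,\ q_0\tau_3,\ (q_2+q_1^2+e)\tau_3\big).$$
The last two relations are missing from [Du, (5.9)].

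For $Spin(11)$ we have $\mathcal B=\{1,x_3,x_5\}$ and $f_3=x_3x_5+\hat q$, where $\hat q=q_3+q_2^2+q_1^2q_2+q_1^4+q_1p_3$. There are nine relations:
$$2\tau_3,\quad 2\tau_5,\quad g_3,\quad g_4,\quad \hat q\tau_3+p_3\tau_5,\quad \hat q\tau_5+p_5\tau_3,\quad [f_4],\quad [f_4x_3],\quad [f_4x_5].$$
The group $Spin(12)$ also needs nine relations, whereas [Du, (6.13)] lists four. □

Proposition 2.1 is proved in §3, and Theorems A, B and C in §§4, 5 and 6.

## 3. The ring modulo torsion

Put $S=H^*(BSO(n);\mathbb F)=\mathbb F[w_2,\dots,w_n]$, so that $dx_i=y_i$ and $dy_i=de=0$. Let $\zeta_0=w_3$ and $\zeta_r=Sq^{2^r}\zeta_{r-1}$. By [Q, Theorems 6.3 and 6.5] and [HK],
$$R:=H^*(BG;\mathbb F)=S/J\otimes\mathbb F[\theta].\tag{3.1}$$
Here $J$ is generated by the regular sequence $\zeta_0,\dots,\zeta_{k-1}$, preceded by $w_2$ if $G=Spin(n)$. We also use the classical fact [Bo] that $H^*(BG;\mathbb Z[\frac12])$ is the polynomial ring on $p_1,\dots,p_m,e$, together with $q_0$ for $Spin^c(n)$.

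**Lemma 3.1.** *The polynomials $a_r$ and $\tilde a_r$ are integral, and:*

*i) $a_r=\pm\sigma_{2^r}+$ decomposables, and $a_r\in(\sigma_2,\sigma_3,\dots)$ for $r\ge1$;*

*ii) $u_r\equiv a_r(x_1,x_2,\dots)$ modulo $(y_1,y_2,\dots)$;*

*iii) $du_r\equiv\zeta_r$ modulo $(\zeta_0,\dots,\zeta_{r-1})$.*

**Proof.** Let $\phi$ square the variables of a symmetric polynomial, and put $\delta a=(\phi a-a^2)/2$. Since $N_{2^j}=\phi^j\sigma_1$, we have $a_r=\delta^r\sigma_1$, which is integral. Moreover
$$\begin{gathered}\delta(a+a')=\delta a+\delta a'-aa',\qquad \delta(aa')=a^2\delta a'+a'^2\delta a+2\,\delta a\,\delta a',\\ \delta\sigma_i=\sum_{l=1}^i(-1)^l\sigma_{i-l}\sigma_{i+l}.\end{gathered}\tag{3.2}$$
These rules give the first part of i). The second holds because $\delta\sigma_1=0$ in one variable.

For $\tilde a_r$ we use the argument of Dwork's lemma. Let $O=\mathbb Z[t_1,\dots,t_{n-1}]$ and $t_n=-t_1-\dots-t_{n-1}$. The ring $O$ is free over $\mathbb Z[\sigma_2,\dots,\sigma_n]$, with a basis containing 1. Let $\psi$ be the endomorphism and $\partial$ the derivation of $O$ sending $t_i$ to $t_i^2$ for $i<n$. Modulo 2, both send $t_n$ to $t_n^2$. Consider sequences $z$ in $O$ such that
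$$z_j\equiv\psi z_{j-1} \bmod 2^j\quad(j\geq 1),\qquad \partial z_j=2^j\xi_j\ \text{ with }\xi_j\in O.$$
The sequence $z_j=\frac12\sum_it_i^{2^{j+1}}$ is of this kind, with $\xi_j\equiv N_{2^{j+1}+1}$ mod 2. For any such $z$ we have $z_{j+1}\equiv z_j^2$ mod 2 and $z_j^2\equiv\psi(z_{j-1})^2$ mod $2^{j+1}$. So $\Delta z$ is again of this kind, with $\xi_j$ replaced by $\xi_{j+1}-z_j\xi_j$.

Hence $\tilde a_r$ is integral, and $\partial\tilde a_r\equiv N_{2^{r+1}+1}$ modulo 2 and the $N_{2^{j+1}+1}$ with $j<r$. Restriction to the diagonal matrices embeds $S$ in $O/2$. It carries $d$ to $\partial$ and $\zeta_j$ to $N_{2^{j+1}+1}$. As $O/2$ is free over $S$, we get iii).

For ii), group the variables into pairs $\pm\sqrt{t_i}$. Then $\sigma_{2i+1}$ becomes $0$, $\sigma_{2i}$ becomes $\pm\sigma_i(t)$, and $\frac12N_{2^{j+1}}$ becomes $N_{2^j}(t)$. □

Thus $u_r$ and $du_r$ may replace $w_{2^{r+1}}$ and $w_{2^{r+1}+1}$ as polynomial generators of $S$ for $r<s$. Also, the $du_r$ may replace the $\zeta_r$ in (3.1). The next lemma follows the argument of [Du, Lemma 4.5].

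**Lemma 3.2.** *The cohomology $H(R,d)$ is free over $\mathbb F[x_{r_0+1}^2,\dots,x_m^2,e,\theta]$ on the $u_K$, $K\subset[r_0,k)$. The map $\rho$ carries the torsion ideal of $H^*(BG)$ bijectively onto $dR$, and $\mathcal F/2=H(R,d)$.*

**Proof.** Let $R_{r_0}$ be $S[\theta]$ for $Spin^c(n)$, and $S[\theta]/(w_2,w_3)$ for $Spin(n)$. Its cohomology is the stated polynomial ring. Put $R_{r+1}=R_r/(du_r)$, so that $R_k=R$.

Multiplication by $du_r$ is injective on $R_r$ and takes cycles to boundaries. So there are exact sequences
$$0\to H(R_r)\to H(R_{r+1})\to H(R_r)\to0,$$
in which the last map sends $u_rz$ to $z$ for each cycle $z\in R_r$. This proves the first claim.

Since $H(R,d)$ lies in even degrees, all higher Bocksteins vanish. There is no odd torsion, so the remaining claims follow. □

**Proof of Proposition 2.1.** By Lemma 3.2, a class is determined by its images in $\mathcal F$ and $R$. This gives uniqueness.

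By restriction, it suffices to construct $q_{r+1}$ for $Spin^c(n)$ with $n$ odd and large compared with $r$. In the relevant degrees $H(R,d)$ is then the polynomial ring on the $u_l$ ($l<s$) and the $x_i^2$ ($i\in\mathcal N$). On a maximal torus $T$, with Chern roots $t_1,\dots,t_m$, these classes restrict to $a_l(t)$ and $\sigma_i(t)^2$. The latter are algebraically independent mod 2. So $H(R,d)$ injects into $H^*(BT;\mathbb F)$ in these degrees.

Suppose $q_r$ is given. By Lemma 3.1 ii), $\rho P_r+u_r^2$ is a boundary. Hence $P_r-q_r^2=2z$ in $\mathcal F$ for some $z$. On $T$ we have $P_r=\phi a_r(t)$ and $q_r=a_r(t)+2z'$ for some $z'$. Therefore $z\equiv a_{r+1}(t)$ mod 2 on $T$. So $z$ and $u_{r+1}$ agree in $H(R,d)$, and a suitable lift of $z$ is the required $q_{r+1}$.

Now let $n\ge 7$ be arbitrary. Put $q=q_{r_0}$ and $B=\mathbb Z[p_{r_0+1},\dots,p_m,e]$, so that $\mathcal F[\frac12]=B[\frac12][q]$. Modulo $B^+$ we have
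$$q_r\equiv-2(q/2)^{2^{r-r_0}}\quad(r>r_0),\qquad\theta\equiv(q/2)^{2^{k-r_0}}.$$
The first congruence follows from (2.1) and Lemma 3.1 i). For the second, $\theta$ restricts to a product of $2^k$ weights. For $Spin^c(n)$ these all become $q_0/2$. For $Spin(n)$ they become $\pm t/2$, where $t^2=p_1=2q_1$, and we choose the orientation that gives the sign $+$.

Hence the $q_K\theta^l$, $K\subset[r_0,k)$, form a $B$-basis of $\mathcal F$ after inverting 2. By Lemma 3.2 they also do so mod 2. They are therefore a $B$-basis of $\mathcal F$. It follows that $h=q_k+2\theta$ is a combination of the $q_K$ with coefficients in $B^+$. It is found by division of polynomials in $q$.

Consider the ring on $p_1,\dots,p_m,e,q_{r_0},\dots,q_{k-1},\theta$ defined by the equations (2.1) with $r<k$. Modulo $B^+$ the equations read $q_r^2=-2q_{r+1}$ and $q_{k-1}^2=4\theta$, together with $p_1=2q_1$ for $Spin(n)$. So this ring is spanned over $B$ by the $q_K\theta^l$, and it equals $\mathcal F$.

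If $k>s$, the elimination is possible by Lemma 3.1 i). If $k=s$, then $G$ is $Spin(7)$, $Spin(8)$ or $Spin(9)$. Multiplying out the weights shows that the last equation reads, respectively,
$$4\theta=q_1^2-p_2,\qquad 4\theta=q_1^2-p_2\pm2e,\qquad 4\theta=(q_2+p_2)^2-p_4 .$$
So it too eliminates $p_{2^{s-1}}$. □

## 4. The proof of Theorem A

In this section an exterior algebra is a ring $\mathbb F[z_1,\dots,z_l]/(z_i^2)$ with ordered variables and the lexicographic order on monomials. For an element $a$ without constant term, let $\gamma a$ be the sum of the pairwise products of its monomials. For such elements,
$$a^2=0,\qquad \gamma(a+a')=\gamma a+\gamma a'+aa',\qquad \gamma(aa')=0 .\tag{4.1}$$
Two consequences will be used. First, on decomposable elements $\gamma$ commutes with algebra homomorphisms. Second, let $\mathfrak a$ be a proper ideal. If $a-a'$ lies in the product of $\mathfrak a$ with the augmentation ideal, then so does $\gamma a-\gamma a'$.

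A *triangular substitution* adds to each variable a polynomial without constant term in smaller variables. It is an automorphism and preserves leading monomials. Write $\Lambda_m$ for $\Lambda$.

**Lemma 4.1.** *There are decomposable elements $\Omega_m\in\Lambda_m$, with $\Omega_0=0$, such that $X_r=\gamma^{r-s}\Omega_m$. Up to a triangular substitution,*
$$\Omega_m=\sum_{i\in\mathcal N,\ m'<i<2^{s-1}}x_ix_{2^s-i}+\sum_{r=s'}^{s-2}x_{2^s-2^r}\,\gamma^{r-s'}\Omega_{m'}+\gamma^{s-s'}\Omega_{m'} .\tag{4.2}$$

**Proof.** By Lemma 3.1 ii), $\Lambda_m$ is the quotient of $\Lambda'=\mathbb F[x_1,\dots,x_m]/(x_i^2)$ by $a_0,\dots,a_{s-1}$, and $X_r$ is the class of $a_r$. By (3.2), $\delta$ induces an operation on the augmentation ideal of $\Lambda'$ that obeys the rules (4.1). It agrees with $\gamma$ on decomposables, and it sends $x_i$ to $x_{2i}+\sum_{0<l<i}x_lx_{2i-l}$. Here $x_l=0$ for $l>m$.

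Define decomposable elements of $\Lambda_m$ by
$$\omega_0=0,\qquad\omega_{r+1}=\gamma\omega_r+\sum_{0<i<2^r}x_ix_{2^{r+1}-i},$$
where $x_{2^l}$ is read as $\omega_l$. We claim that $a_r\equiv x_{2^r}+\omega_r$ modulo $(a_0,\dots,a_{r-1})$ for $r\le s$. To pass from $r$ to $r+1$, apply $\delta$ and note that the cross term $x_{2^r}\omega_r$ is congruent to $\omega_r^2=0$ modulo $(a_0,\dots,a_r)$.

Put $\Omega_m=\omega_s$. Applying $\delta$ repeatedly gives $X_r=\gamma^{r-s}\Omega_m$ for $r\ge s$. Also $\omega_r=\gamma^{r-s}\Omega_m$ for $r\geq s$, since the sums in the recursion then vanish.

Let $\mathfrak a$ be generated by the $x_i$ with $i\in\mathcal N$ and $m'<i<2^{s-1}$. For $r\le s-1$, the element $\omega_r$ involves only variables of index below $2^{s-1}$. So $\omega_r\equiv\gamma^{r-s'}\Omega_{m'}$ modulo $\mathfrak a$ for $s'\le r\le s-1$. By the definition of $\omega_s$, the two sides of (4.2) therefore differ by a sum $\sum x_ih_i$ over the generators of $\mathfrak a$. The $h_i$ can be chosen homogeneous and free of the partners $x_{2^s-l}$ of these generators $x_l$. For degree reasons $h_i$ involves only variables smaller than $x_{2^s-i}$. So the substitution $x_{2^s-i}\mapsto x_{2^s-i}+h_i$ is triangular and accounts for the difference. □

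Let $\Pi_\ell$ be the exterior algebra on $\pi_1>\dots>\pi_\ell$, and put $X=\pi_1+\dots+\pi_\ell$. The *word* of a monomial of $\Pi_\ell$ is its sequence of exponents.

**Definition 4.2.** Let $Y$ be a decomposable element of an exterior algebra $V$. A *cube* for $Y$ is a tuple $(\kappa_0;\kappa_1,\dots,\kappa_\ell)$ of nonzero elements of $V$ with the following properties.

- The elements $\kappa_1,\dots,\kappa_\ell$ have no constant term, and their leading monomials decrease.
- No two of the leading monomials of $\kappa_0,\dots,\kappa_\ell$ share a variable.
- The map $\iota:\Pi_\ell\to V$, $Q\mapsto\kappa_0\,Q(\kappa_1,\dots,\kappa_\ell)$, satisfies $\iota(\gamma^iX\cdot Q)=\gamma^iY\cdot\iota(Q)$ for all $i\geq 0$.

Then $\iota$ sends the monomials of $\Pi_\ell$ to elements with distinct leading monomials, in the same order. A *cubing* is a family of cubes for which these leading monomials run exactly once through the monomials of $V$. In that case $V$ is the direct sum of the images of the maps $\iota$, and each monomial of $V$ inherits a word. □

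Triangular substitutions preserve cubings and their words.

**Lemma 4.3.** *The following elements have cubings.*

*a) A sum $\sum\alpha_i\alpha_i'$ in distinct variables, with the pairs listed in decreasing order of their larger members. The word of a monomial is $D$ of its exponents of $\alpha_1,\alpha_1',\alpha_2,\alpha'_2,\dots$.*

*b) The element $\gamma X\in\Pi_\ell$. The monomial with exponent sequence $W$ receives the word $D(W)$.*

*c) The element $\Omega_m\in\Lambda_m$. The monomial $b$ receives the word $W_m(b)$.*

**Proof.** a) For each $i$, either make one of $\alpha_i,\alpha_i'$ a factor of $\kappa_0$, or take $\alpha_i\alpha_i'$ as one of $\kappa_1,\kappa_2,\dots$. Also multiply $\kappa_0$ by any set of the remaining variables. By (4.1) each choice is a cube, and all choices together form a cubing.

b) This follows from a) by a triangular substitution, because
$$\gamma X=\sum_{2i\le \ell}(\pi_{2i-1}+\Sigma_i)(\pi_{2i}+\Sigma_i),\qquad \Sigma_i=\sum_{l>2i}\pi_l.\tag{4.3}$$

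c) We use induction on $m$. By (4.2) it suffices to treat elements
$$Y=\sum_i\alpha_i\alpha_i'+\sum_{r=0}^{l-1}z_r\,\gamma^rY'+\gamma^{l+1}Y' ,\tag{4.4}$$
where $Y'$ has a cubing. Here the $\alpha_i,\alpha_i',z_r$ are distinct variables, larger than those of the algebra of $Y'$, and $z_0>z_1>\cdots$.

By (4.1), each $\gamma^iY$ is a polynomial in these variables and $Y',\gamma Y',\dots$, and this polynomial does not depend on $Y'$. We may therefore work in one cube of $Y'$ at a time, replacing $Y'$ by $X\in\Pi_\ell$. Cubings found there compose with the maps $\iota$ to give a cubing of $Y$.

We now use induction on $l$. If $\ell=0$, apply a). If $l=0$, apply (4.3) and a). Otherwise put $\Sigma=\pi_2+\dots+\pi_\ell$ and $X'=\gamma\Sigma$. Then $\gamma X=X'+X\Sigma$, and hence
$$\gamma^{r}X\equiv\gamma^{r-1}X'\ \bmod X\Pi_\ell^+\qquad(r\ge1).\tag{4.5}$$
Collect all multiples of $X$ in (4.4) into a single term $\tilde z_0X$. The substitution $z_0\mapsto\tilde z_0$, $\pi_1\mapsto X$ is triangular. Up to this substitution,
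$$Y=\sum_i\alpha_i\alpha_i'+z_0\pi_1+\sum_{r=1}^{l-1}z_r\gamma^{r-1}X'+\gamma^lX' .$$
This has the form (4.4) with $l-1$ in place of $l$, and $X'$ has a cubing by b).

In this step the first letter of the current word becomes the partner of $z_0$, and the rest is replaced by its image under $D$. At the end the pairs are listed in decreasing order, the last word is appended, and $D$ is applied. This is the rule of Definition 2.2. □

For a ballot word $W$ put $\operatorname{dp}(W)=[\log_2(1+\text{height})]$. A nonempty word is a ballot word exactly when it has the form $0W'$ with $D(W')$ a ballot word. Indeed, after the first letter and any number of pairs, the excess of zeros is $1+2t$, where $t$ is the corresponding excess in $D(W')$. For the same reason the height is $2H+1$ or $2H+2$, where $H$ is the height of $D(W')$. Hence
$$\operatorname{dp}(0W')=1+\operatorname{dp}(D(W')).\tag{4.6}$$

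**Lemma 4.4.** *Let $(V,Y)$ have a cubing, or let $(V,Y)=(\Pi_\ell,X)$. Put $Y_i=\gamma^iY$ and*
$$\mathfrak b_{-1}=(Y_0,Y_1,\dots),\qquad \mathfrak b_t=\mathfrak b_{-1}+\{v:\ Y_tv\in(Y_0,\dots,Y_{t-1})\}\quad(t\ge0).$$
*The monomials that are not leading monomials of elements of $\mathfrak b_t$ are those whose word is a ballot word with $\operatorname{dp}>t$. The sum of $2^{\operatorname{dp}}$ over the monomials with ballot words is $\dim V$.*

**Proof.** Both statements split over the cubes of a cubing. So it suffices to treat $\Pi_\ell$, by induction on $\ell$. The case $\ell=0$ is clear.

For $\ell\ge1$ the annihilator of $X$ is $(X)$, so $\mathfrak b_0=\mathfrak b_{-1}$. The leading monomials of $(X)$ are those containing $\pi_1$. The quotient by $(X)$ is the exterior algebra on $\pi_2,\dots,\pi_\ell$, and $Y_{i+1}$ acts there as $\gamma^iX'$ by (4.5). So for $t\ge0$ the ideal $\mathfrak b_t$ is the preimage of the ideal $\mathfrak b_{t-1}$ formed with $X'$. The cubes for $X'$ in Lemma 4.3 b) have smaller $\ell$. Now apply the inductive hypothesis and (4.6). □

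**Proof of Theorem A.** Each letter of $W_m(b)$ uses up at least two variables. Hence every cube for $\Omega_m$ has $\ell\le\nu/2<2^{\nu-1}\le2^{k-s}$. This gives $j(b)\le k$, and $\gamma^{i}\Omega_m=0$ for $i\ge k-s$. So i) is Lemma 4.4 with $t=-1$. The $x_i$ are admissible because the $X_r$ are decomposable.

Give a set $K\subset[s,k)$ the weight $\sum_{r\in K}2^{-r}$. Let $r=\max K$, or $r=s-1$ if $K$ is empty. By Lemma 4.4, $\Lambda$ is spanned modulo $\mathfrak b_{r-s}$ by the $b\in\mathcal B$ with $j(b)>r$. By the definition of $\mathfrak b_{r-s}$, the space $X_K\mathfrak b_{r-s}$ lies in the sum of the $X_{K'}\Lambda$ with $K'$ of larger weight.

Descending induction on the weight now shows the following. The space $X_K\Lambda$ lies in the span of those $X_{K'}b$ with $K'\subset[s,j(b))$ for which $K'=K$ or $K'$ has larger weight. For $K=\emptyset$, this and the count in Lemma 4.4 prove ii).

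For iii), work in the module defined by the stated relations. Consider $X_Kb$ with $r=\max K\ge j(b)$. By the previous paragraph, applied to the set $\{r\}$, the relation for $X_rb$ rewrites $X_Kb$ as a sum of terms $X_Kb'$ with $j(b')>r$ and terms of larger weight. So this module is spanned by the $X_Kb$ with $K\subset[s,j(b))$. By ii) it equals $\Lambda$. □

**Remark 4.5.** Suppose that $x_ix_l$, $i\ne l$, is not admissible. Its degree is less than $2\deg X_s$, so it is the leading monomial of a multiple of $X_s$. As $X_s$ is decomposable, it is the leading monomial of $X_s$ itself. Thus there is at most one such product, and all other monomials of degree at most $\deg X_s$ are admissible. Also $j(1)>s$, since $X_s\ne0$ gives $\mathfrak b_0\neq\Lambda$. Therefore
$$d(x_ix_l)=\eta_{s,1}+\sum_{b\in\mathcal B}\alpha_b\,db\qquad\text{for some }\alpha_b\in A.\tag{4.7}$$
□

## 5. The proof of Theorem B

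In this section $r$ runs over $[s,k)$. Let $\mathfrak j=(f_r,v_r)\subset C$. The quotient $C/(f_r)$ is the polynomial ring obtained from $S[\theta]$ by imposing $du_0=\dots=du_{s-1}=0$, and $w_2=0$ for $Spin(n)$. By (3.1) and Lemma 3.1,
$$R=C/\mathfrak j,\qquad\text{and the }f_r,v_r\text{ form a regular sequence in }C.$$

The reduction $\bar g_r\in A$ of $g_r$ equals $f_r^2$. By the definition of $g_r$, it is enough to check this when all $y_i$ are zero. There $x_{2^l}$, $l<s$, is eliminated by the equation $q_l=a_l(x)$, and $p_{2^l}$ is eliminated mod 2 by the square of that equation. So both sides equal $q_r^2+a_r(x)^2$.

By Proposition 2.1 and Lemma 3.2,
$$H(R,d)=A/(y_i,\bar g_r).\tag{5.1}$$
Hence the kernel of the surjection $\beta$ from $C$ onto the torsion ideal of $H^*(BG)$ is
$$Z:=\{z\in C: dz\in\mathfrak j\}=A+dC+\mathfrak j .$$
Let $C'\subset\mathfrak j$ be the $A$-span of the basis elements $f_Kb$ with $K\ne\emptyset$. Put
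$$U=A+C'+\sum_r\bar g_rC+A^+Z .$$

**Lemma 5.1.** *The elements*
$$db\quad(b\in\mathcal B,\ |b|\ge2),\qquad\eta_{r,b}\quad(b\in\mathcal B,\ s\le r<k)$$
*generate $Z$ as an $A$-module modulo $A+C'+\sum\bar g_rC$. They are linearly independent over $\mathbb F$ modulo $U$.*

**Proof.** *Generation.* Regard $C$ as a module over $A[F_r]/(F_r^2+\bar g_r)$, with $F_r$ acting as $f_r$. Let $\hat C$ be the module over this ring with generators $\mathcal B$ and with the relations that expand $f_rb$, $r\ge j(b)$, in the basis of $C$. By Theorem A iii), the surjection $\hat C\to C$ is bijective modulo $A^+$. As $C$ is $A$-free, it is bijective. Setting the $F_r$ equal to zero gives
$$(f_s,\dots,f_{k-1})=C'+\sum_r\bar g_rC+\sum_{r\ge j(b)}A\,f_rb .$$

Since $C$ is spanned over $A$ by $\mathcal B$ and $C'$, the module $Z$ is generated modulo the ideal $(f_s,\dots,f_{k-1})$ by $1$, the $db$ and all the $v_rb$. For $r\ge j(b)$, apply $d$ to the expansion of $f_rb$. Modulo the same ideal, this expresses $v_rb$ through the $db'$ and the $v_{r'}b'$ with $r'<j(b')$. Finally $dx_i\in A$. This proves generation.

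*Independence.* Suppose that a homogeneous combination $\sum c_b\,db+\sum c_{r,b}\eta_{r,b}$ lies in $U$. Then $dz=\alpha+\xi$ for homogeneous elements $\alpha\in A$ and
$$z\in\sum c_bb+A^+C,\qquad \xi\in\sum c_{r,b}\eta_{r,b}+C'+\sum\bar g_rC+A^+\mathfrak j .$$
The element $\alpha$ is a boundary in $R$, so it lies in $(y_i,\bar g_r)$ by (5.1). Change $z$ by an $A$-combination of the $x_i$, and $\xi$ by multiples of the $\bar g_r$. We may then assume $\alpha=0$, provided we allow terms with $|b|=1$ in the sum $\sum c_bb$.

Now $z\in Z$, so $z$ maps to zero in $M$. By Theorem A i), all $c_b$ vanish, and $z\in A^+C$. Write
$$z=\alpha'+dz'+\sum(\alpha_rf_r+\alpha'_rv_r),\qquad \alpha'\in A^+.$$
Reducing modulo $A^+C$, and applying $d$, we obtain
$$\sum X_r\alpha_r=0\ \text{ in }\Lambda,\qquad \xi=\sum(d\alpha_r)f_r+\sum(\alpha_r+d\alpha_r')v_r .$$

The $f_r,v_r$ form a regular sequence. So when an element of $\mathfrak j$ is written as a combination of them, the coefficients have well defined images in $M$. We compare these images in the two expressions for $\xi$. The terms in $\bar g_rC=f_r^2C$ and in $A^+\mathfrak j$ contribute nothing. The terms in $C'$ contribute only to the coefficient of $f_r$, and only monomials $b$ with $j(b)>r$. Therefore
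$$c_{r,b}=0\ \text{ for }r\ge j(b),\qquad \alpha_r=\sum_{j(b)>r}c_{r,b}\,b\ \text{ in }M .$$

Lift the images of the $\alpha_r$ in $\Lambda$ to the free $\Gamma$-module on $\mathcal B$. Then $\sum X_r\alpha_r$ is a $\Gamma$-combination of the relations of Theorem A iii). These relations have no term free of the $X$'s, because $\mathcal B$ is a basis of $M$. So the part of $\sum X_r\alpha_r$ that is linear in the $X$'s, namely $\sum_{r<j(b)}c_{r,b}X_rb$, is an $\mathbb F$-combination of their linear parts.

Each of those linear parts contains exactly one term $X_rb$ with $r\ge j(b)$, and different relations have different such terms. Our sum contains none. So it is zero, and all $c_{r,b}$ vanish. □

**Proof of Theorem B.** Let $\mathfrak t\subset\mathcal P$ be the ideal generated by the $\tau_b$.

*Step 1. The relations hold.* The map $\beta$ is linear over integral classes and kills $C'$. So $[z]$ maps to $\beta(z)$ for all $z\in C$. This gives iii) and iv), and i) is clear. The elements ii) and v) map to torsion classes. Their reductions are $f_r^2$ and $da\,db+d(a\,db)$, which vanish in $R$. By Lemma 3.2 these classes are zero.

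*Step 2. The relations suffice.* By Proposition 2.1, $\mathcal P/(I+\mathfrak t)=\mathcal F$. By i) and v), the quotient $(I+\mathfrak t)/I$ is an $A$-module generated by the $\tau_b$. Thus $z\mapsto[z]$ is an $A$-linear surjection $C\to(I+\mathfrak t)/I$, and its composite with the map to $H^*(BG)$ is $\beta$. It remains to see that it kills $Z$.

It kills $A$ and $C'$ by definition, and $\bar g_rC$ by ii). It kills $d(x_ix_l)$ for admissible $x_ix_l$, by i). It kills the other elements in Lemma 5.1 by iii) and iv), except possibly $\eta_{s,1}$. In that exceptional case use (4.7), noting that $[d(x_ix_l)]=2\tau_i\tau_l\in I$. So $\mathcal P/I=H^*(BG)$.

*Step 3. Minimality of the generators.* Let $\bar I$ and $\bar{\mathfrak t}$ be the images of $I$ and $\mathfrak t$ in $\mathcal P/2$, and let $\mathfrak m$ be the augmentation ideal of $\mathcal P/2$. Every $\eta_{r,b}$, $db$ and $a\,db$ maps to zero in $M$, so its coefficients $\alpha_{b'}$ lie in $A^+$. Hence iii), iv) and v) lie in $\mathfrak m^2$. So does $\bar g_r=f_r^2$, as $f_r$ has no linear term $x_i$ with $i\in\mathcal N$. Thus $\bar I\subset\mathfrak m^2$, and the generators are minimal.

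*Step 4. Minimality of the relations.* We first show that the relations ii)–v) are independent modulo $\mathfrak m\bar I$. Suppose that a sum $Q$ of some of them lies in $\mathfrak m\bar I\subset\mathfrak m^3$.

Modulo $\bar{\mathfrak t}$ the $\bar g_r$ form a regular sequence, since $\bar g_r$ is $q_r^2$ plus a polynomial free of $q_s,\dots,q_{k-1}$. So no relation ii) occurs in $Q$. A monomial $\tau_a\tau_b$ with $|a|,|b|\ge2$ appears only in the corresponding relation v). So no relation v) occurs either. Thus $Q=[z_Q]$, where $z_Q$ is the sum of the corresponding elements $\eta_{r,b}$ and $db$.

Consider a monomial $\alpha\tau_{b_1}\cdots\tau_{b_l}\in\bar{\mathfrak t}$, with $\alpha$ free of the $\tau$'s. Call $\alpha\,b_1\,db_2\cdots db_l\in C$ a *primitive* of it, for any ordering of the factors. A primitive of an element of $\bar{\mathfrak t}$ is a sum of primitives of its monomials. Two primitives of one monomial differ by an element of the form $d(\alpha\,b_1b_2\,db_3\cdots db_l)$. If the monomial lies in $\mathfrak m^3$, this is in $A^+dC\subset U$. So primitives define a linear map
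$$\Phi:\bar{\mathfrak t}\cap\mathfrak m^3\to C/U .$$

We claim that $\Phi$ vanishes on $\bar{\mathfrak t}\cap\mathfrak m\bar I$. The $\bar g_r$ are regular modulo $\bar{\mathfrak t}$, so $\bar{\mathfrak t}\cap(\bar g_r)=\bar{\mathfrak t}\cdot(\bar g_r)$. Hence
$$\bar{\mathfrak t}\cap\mathfrak m\bar I=\bar{\mathfrak t}\cdot(\bar g_r)+\mathfrak m\,(\bar{\mathfrak t}\cap\bar I).$$
The first summand has primitives in $\sum\bar g_rC\subset U$.

For the second, take a homogeneous element of $\bar{\mathfrak t}\cap\bar I$, and let $z$ be a primitive of it. Then $dz\in\mathfrak j$, so $z=\alpha+dz'+\xi$ with $\alpha\in A^+$ and $\xi\in\mathfrak j$. The product of the element with a monomial in $\mathfrak m$ has the primitive $\chi z$, where $\chi$ is the image of that monomial under $\tau_b\mapsto db$. Now $\chi\in A^+C$, $\chi\in Z$ and $d\chi=0$. So $\alpha\chi$, $\chi\,dz'=d(\chi z')$ and $\chi\xi$ all lie in $A^+Z$. This proves the claim, and in particular $\Phi(Q)=0$.

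Expand $z_Q$ in the basis of $C$ and discard its part in $A+C'$. What remains is a sum of primitives of monomials, and these monomials add up to $Q$. Two of them can cancel only through the identity $\tau_i\tau_l=\tau_l\tau_i$. Hence
$$z_Q\in U+\sum_{i<l}\mathbb F\,d(x_ix_l).$$

If some $x_ix_l$ is not admissible, then by (4.7) the term $d(x_ix_l)$ involves $\eta_{s,1}$. In that case $\eta_{s,1}$ does not occur in $z_Q$, so Lemma 5.1 forces the coefficient of this term to vanish. The remaining $d(x_ix_l)$ are among the independent elements of Lemma 5.1, and they do not occur in $z_Q$. Hence the sum defining $Q$ is empty.

Finally, suppose that a sum of some of the relations i)–v) lies in $2I+\mathcal P^+I$. Reducing mod 2, we see that it contains only relations i). The coefficient of the linear term $\tau_b$ is even in every element of $I$. So it is divisible by 4 in every element of $2I+\mathcal P^+I$. Therefore no relation $2\tau_b$ occurs. □

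## 6. The numbers of generators and relations

**Proof of Theorem C.** The number of generators is read off from Theorem B. Let $\varepsilon\in\{0,1\}$ be the number of inadmissible products of two distinct variables (Remark 4.5). The five families of relations have
$$\mu,\qquad k-s,\qquad (k-s)(\mu+1)-\varepsilon,\qquad \mu-\nu-\binom\nu2+\varepsilon,\qquad\binom{\mu-\nu+1}2$$
members. Their sum is the stated number.

There are $\binom{\ell}{[\ell/2]}\asymp2^\ell(\ell+1)^{-1/2}$ ballot words of length $\ell$. Choose a square-free monomial $b$ uniformly at random, and let $\ell_m$ be the length of $W_m(b)$. Every word of length $\ell$ occurs exactly once in each cube of dimension $\ell$. So, given its length, $W_m(b)$ is uniformly distributed. Therefore
$$\mu+1\asymp2^\nu\,\mathbb E\big[(\ell_m+1)^{-1/2}\big],\qquad 2^\nu=2^{m-s}\asymp2^m/m .$$
The lower bound follows from $\ell_m\le m$.

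For the upper bound it suffices, by the Cauchy–Schwarz inequality, to show that $\mathbb E[1/(\ell_m+1)]=O(1/m)$. We use the following estimate: if $L$ is the number of successes in $t$ fair trials, then $\mathbb E[1/(L+1)]\le2/(t+1)$. We may assume that $m$ is large.

Suppose first that $m\ge\frac9{16}2^s$. In Definition 2.2 there are at least $2^s/16-s$ pairs $\epsilon_i\epsilon_{2^s-i}$ with $i\in\mathcal N$. Each contributes a letter independently, with probability $\frac12$. This gives the required bound.

Otherwise $m'\ge\frac7{8}2^{s-1}$. Then $s'=s-1$, and $m'$ falls under the first case. The word $W_m(b)$ ends with $D(W_{m'}(b'))$. Given $\ell_{m'}$, the length of this part is the number of successes in $[\ell_{m'}/2]$ fair trials. Hence
$$\mathbb E[1/(\ell_m+1)]\le4\,\mathbb E[1/(\ell_{m'}+1)]=O(1/m).$$

Thus $\mu\asymp2^mm^{-3/2}\asymp2^{n/2}n^{-3/2}$. The number of relations is asymptotic to $\mu^2/2$, which has the order $2^nn^{-3}$. □
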